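\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\rank}{rank}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Gram Dimension and the Strong Arnold Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Gram dimension $\gd(G)$ is the rank needed to solve every feasible positive semidefinite completion problem on a graph $G$. Laurent and Varvitsiotis asked whether it always equals van der Holst's parameter $\nu^=(G)$, and whether it always exceeds the Euclidean realizability dimension by exactly one. We give partial answers. For a graph on $n$ vertices we prove both equalities when $\gd(G)\ge n-2$, and we characterize these graphs. This settles both questions for $n\le 8$. For every graph we show that $n-\nu^=(G)\le 2(n-\gd(G))$. We also prove the sharp bound $\binom{\gd(G)}{2}\le |E(G)|$, which either equality would imply. The general questions remain open.
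\end{abstract}
\maketitle

\section{Introduction}
How small can the rank of a solution to a semidefinite program be made? Barvinok \cite{Bar} and Pataki \cite{Pat} showed that a feasible program with $k$ linear equations has a solution whose rank $r$ satisfies $\binom{r+1}{2}\le k$. When the equations prescribe the edge lengths of a graph, the structure of the graph matters as well. Belk and Connelly \cite{BC} determined the graphs whose configurations can always be flattened into three dimensions. Laurent and Varvitsiotis \cite{LV} developed the corresponding theory for positive semidefinite (PSD) matrix completion. They left open two questions about it, which we study here.

\subsection{Matrix Completion and the Strong Arnold Property}
A partial matrix on a graph $G$ has specified entries on the diagonal and on the edges of $G$. The \emph{Gram dimension} $\gd(G)$ is the least $r$ such that every partial matrix with a PSD completion has one of rank at most $r$.

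A PSD matrix that is supported on $G$ and has the Strong Arnold Property gives a lower bound on $\gd(G)$, namely its corank. The best such bound is the Colin de Verdi\`ere type parameter $\nu^=(G)$ of van der Holst \cite{vdH}. The first question of \cite{LV} is whether
\begin{equation}\label{q1}
\gd(G)=\nu^=(G)\quad\text{for every graph } G.
\end{equation}

\subsection{Euclidean Realizations}
Let $\ed(G)$ be the least $k\ge0$ such that any configuration of the vertices in a Euclidean space can be replaced by one in $\R^k$ with the same edge lengths. If $\nabla G$ is the cone over $G$, then $\gd(G)=\ed(\nabla G)$ \cite{LV}. The second question is whether coning always raises $\ed$ by exactly one, that is, whether
\begin{equation}\label{q2}
\gd(G)=\ed(G)+1\quad\text{for every graph } G.
\end{equation}

The forbidden minor theorems of \cite{BC,LV,vdH} give both equalities when $\gd(G)\le5$. The case $\gd(G)=6$, for graphs with at most eight vertices and treewidth at most five, is posed as Problem P006 in \cite{LZLW}. We do not use minors. Instead we turn a large Gram dimension of $G$ into low-rank completions on the complement of $G$.

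\subsection{Results in Detail}
\subsubsection{Definitions}
Throughout, $G$ is a simple graph on $[n]$ and $H$ is its complement. A symmetric matrix is \emph{supported on $G$} if it vanishes on the edges of $H$. Let $L$ be the space of symmetric matrices that vanish on the diagonal and on the edges of $G$. A matrix $M$ supported on $G$ has the \textbf{Strong Arnold Property} if
\[
X\in L,\quad MX=0\qquad\Longrightarrow\qquad X=0 .
\]
The largest corank of a PSD matrix that is supported on $G$ and has this property is $\nu^=(G)$.

Call a vertex \emph{heavy} if its degree in $H$ is at least $3$, and \emph{light} otherwise. A cycle of $H$, not necessarily induced, is an \textbf{obstruction} in either of two cases:
\begin{itemize}
\item it is odd and all of its vertices are heavy;
\item it is even and all of its vertices, except possibly two consecutive ones, are heavy.
\end{itemize}

\subsubsection{Main Results}
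Our first result holds for all graphs. It says that \eqref{q1} is correct up to a factor of two when both sides are measured by their distance from $n$.

\begin{theorem*}[Theorem \ref{thm:two}]
$n-\gd(G)\le n-\nu^=(G)\le 2\,(n-\gd(G))$.
\end{theorem*}

When this distance is at most two, we remove the factor.

\begin{theorem*}[Theorem \ref{thm:exact}]
We have $\gd(G)\ge n-2$ if and only if $H$ has no obstruction. In that case $\gd(G)=\nu^=(G)=\ed(G)+1$.
\end{theorem*}

It follows that \eqref{q1} and \eqref{q2} hold for every graph on at most eight vertices (Corollary \ref{cor:eight}). This answers the problem in \cite{LZLW}.

Our last result is most useful for sparse graphs. If $G$ has $m$ edges, the Barvinok--Pataki bound gives
\[
\binom{\ed(G)+1}{2}\le m\qquad\text{and}\qquad\binom{\gd(G)+1}{2}\le m+n .
\]
So \eqref{q2} predicts that the $n$ diagonal constraints together cost only one unit of rank. We prove this unconditionally.

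\begin{theorem*}[Theorem \ref{thm:edges}]
If $G$ has $m$ edges, then $\binom{\gd(G)}{2}\le m$.
\end{theorem*}

Complete graphs attain equality. These results fall short of settling \eqref{q1} or \eqref{q2}: we do not decide either equality in the range $6\le\gd(G)\le n-3$.

\section{Definitions and Problem Setup}
\subsection{Partial Matrices}
Let $\pi$ send a symmetric matrix to its entries on the diagonal and on $E(G)$, and let $\Sigma$ be the image of the PSD cone. The kernel of $\pi$ is $L$. Linear functionals on partial matrices correspond to matrices supported on $G$, and such a functional is nonnegative on $\Sigma$ exactly when the matrix is PSD.

The entries of a PSD matrix are bounded in terms of its diagonal. Hence the image under $\pi$ of the PSD matrices of rank at most $k$ is closed for every $k$. In particular $\Sigma$ is closed.

\begin{lemma}\label{lem:hard}
There is a positive definite matrix $A$ such that every PSD completion of $\pi(A)$ has rank at least $\gd(G)$.
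\end{lemma}
\begin{proof}
Some PSD matrix $A_0$ has this property, by the definition of $\gd(G)$. The partial matrices with a PSD completion of smaller rank form a closed set. So $A=A_0+\varepsilon I$ works for small $\varepsilon>0$.
\end{proof}

\subsection{Vector Arrangements on the Complement}
For $s\ge0$ define the quadratic map
\[
q_s:(\R^s)^n\to\R^{E(H)},\qquad q_s(u)=\big(\langle u_i,u_j\rangle\big)_{ij\in E(H)}.
\]
A \emph{stress} of $u$ is a matrix $X\in L$ with $\sum_jX_{ij}u_j=0$ for all $i$. We call $u$ \emph{regular} if its only stress is zero. For $X\in L$ and any $\delta\in(\R^s)^n$,
\[
\sum_{ij\in E(H)}X_{ij}\big(\langle\delta_i,u_j\rangle+\langle u_i,\delta_j\rangle\big)=\sum_i\Big\langle\delta_i,\sum_jX_{ij}u_j\Big\rangle .
\]
Thus $u$ is regular exactly when the derivative of $q_s$ at $u$ is onto.

\begin{lemma}\label{lem:zero}
If $q_s$ has a regular zero, then $\nu^=(G)\ge n-s$.
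\end{lemma}
\begin{proof}
Let $U$ be the matrix whose rows are the vectors of a regular zero. Then $M=UU^\intercal$ is PSD, supported on $G$, and of rank at most $s$. If $X\in L$ and $MX=0$, then $U^\intercal X=0$. So $X$ is a stress, and $X=0$.
\end{proof}

\subsection{Comparing the Parameters}
We use the following published results.

\begin{theorem}[\cite{LV,vdH}]\label{thm:LV}
For every graph, $\nu^=(G)\le\gd(G)$ and $\ed(G)+1\le\gd(G)$. For each $k\le4$, we have $\gd(G)\le k$ if and only if $\nu^=(G)\le k$.
\end{theorem}

The next lemma shows that \eqref{q1} implies \eqref{q2} for each individual graph. It is a known argument from the theory of super stable frameworks (see \cite{CGT,OT}), and we include it for completeness.

\begin{lemma}\label{lem:chain}
$\nu^=(G)\le\ed(G)+1$.
\end{lemma}
\begin{proof}
Let $M$ attain $r=\nu^=(G)$, where we may assume $r\ge1$. Let $V'$ be the set of vertices at which some vector of $\ker M$ is nonzero. A generic vector of $\ker M$ has support $V'$. After a diagonal congruence, which preserves all our hypotheses, that vector equals $1$ on $V'$.

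Since $M$ is PSD, extension by zero identifies $\ker M[V']$ with $\ker M$. So there are points $z_i\in\R^{r-1}$, for $i\in V'$, that affinely span $\R^{r-1}$ and such that $\ker M[V']$ consists of the affine functions of the $z_i$.

Let $(z_i')$ be any configuration with the same edge lengths on $G[V']$. The rows of $M[V']$ sum to zero, so
\[
\sum_{i,j\in V'}M_{ij}\langle z_i',z_j'\rangle=-\sum_{ij\in E(G[V'])}M_{ij}\|z_i'-z_j'\|^2=\sum_{i,j\in V'}M_{ij}\langle z_i,z_j\rangle=0 .
\]
Each coordinate of $z'$ therefore lies in $\ker M[V']$, and $z_i'=Tz_i+t$ for some linear map $T$ and vector $t$. Put $Q=T^\intercal T-I$ and $f_i=z_i^\intercal Qz_i$, and define
\[
X_{ij}=\|z_i'-z_j'\|^2-\|z_i-z_j\|^2=f_i+f_j-2z_i^\intercal Qz_j .
\]
The matrix $X$ vanishes on the diagonal and on the edges of $G[V']$. Hence, for each $i\in V'$,
\[
0=\sum_{j\in V'}M_{ij}X_{ij}=\sum_{j\in V'}M_{ij}f_j .
\]
So $f\in\ker M[V']$, and then every column of $X$ lies in $\ker M[V']$. Extending $X$ by zero and applying the Strong Arnold Property gives $X=0$. Thus $z'$ is congruent to $z$. Placing the vertices outside $V'$ arbitrarily, we get $\ed(G)\ge r-1$.
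\end{proof}

\section{Duality and a Bound for All Graphs}
The following lemma connects $G$ with its complement. It rests on the standard rank inequality from complementary slackness, which is applied to completion problems in \cite[Section 4.1]{BS}, for example.

\begin{lemma}\label{lem:onto}
If $c=n-\gd(G)$, then $q_c$ is onto.
\end{lemma}
\begin{proof}
Take $A$ from Lemma \ref{lem:hard}. Given $y\in\R^{E(H)}$, consider the program
\begin{equation*}
\begin{aligned}
\text{minimize}\quad&\langle A,M\rangle\\
\text{such that}\quad&M_{ij}=y_{ij}\quad\text{for } ij\in E(H),\\
&M\succeq0 .
\end{aligned}
\end{equation*}
It is strictly feasible, because the diagonal of $M$ is free. Its dual slack matrices are the PSD matrices in $A+L$, so the dual is strictly feasible too. Both optima are therefore attained, at some $M$ and some slack matrix $Y$ with $MY=0$.

The matrix $Y$ is a PSD completion of $\pi(A)$, so $\rank Y\ge\gd(G)$. Hence $\rank M\le c$, and $M$ is the Gram matrix of an arrangement $u$ with $q_c(u)=y$.
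\end{proof}

We now add two arrangements with opposite values. This resembles the proof by Blekherman and Teitler \cite{BT} that maximum rank is at most twice generic rank.

\begin{theorem}\label{thm:two}
For every graph, $n-\gd(G)\le n-\nu^=(G)\le2(n-\gd(G))$.
\end{theorem}
\begin{proof}
The first inequality is in Theorem \ref{thm:LV}. Let $c=n-\gd(G)$. By Sard's theorem, $q_c$ has a regular value $y$. By Lemma \ref{lem:onto}, there are $u$ and $v$ with $q_c(u)=y$ and $q_c(v)=-y$, and $u$ is regular.

The vectors $(u_i,v_i)\in\R^{2c}$ form a zero of $q_{2c}$. Any stress of this zero is also a stress of $u$, so the zero is regular. Lemma \ref{lem:zero} gives $\nu^=(G)\ge n-2c$.
\end{proof}

\section{Cycles and an Exact Result}
In dimensions at most two we show that surjectivity of $q_c$ gives a regular zero of $q_c$ itself.

\subsection{Arrangements on a Line}
\begin{lemma}\label{lem:line}
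If $q_1$ is onto, then it has a regular zero.
\end{lemma}
\begin{proof}
Suppose both ends of an edge $ij$ of $H$ have degree at least $2$. Prescribe the value $0$ on $ij$ and $1$ on every other edge. Then $u_i$ and $u_j$ are nonzero reals with product zero, which is impossible.

So every component of $H$ is a star. Choose a center in each component, assign it the value $1$, and assign $0$ to all other vertices. This is a zero of $q_1$. The stress equation at a leaf forces the stress on its edge to vanish, so the zero is regular.
\end{proof}

\subsection{Arrangements in the Plane}
\begin{lemma}\label{lem:obs}
If $H$ has an obstruction, then $q_2$ is not onto.
\end{lemma}
\begin{proof}
Number the obstruction $1,2,\dots,\ell$ in cyclic order, with any light vertices among $1$ and $\ell$. Define $y$ as follows. Put $y_{i,i+1}=0$ for $1\le i<\ell$. Put $y_{1\ell}=0$ if $\ell$ is odd and $y_{1\ell}=1$ if $\ell$ is even. Put $y_e=1$ on every edge $e$ not on the cycle.

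Suppose $q_2(u)=y$. Each heavy vertex of the cycle meets an edge off the cycle. Light vertices occur only for even $\ell$, and they meet the edge $1\ell$. So every vertex of the cycle meets an edge of value $1$, and $u_1,\dots,u_\ell$ are nonzero.

Consecutive vectors are orthogonal and lie in the plane, so $u_i$ is parallel to $u_{i+2}$ for $i\le\ell-2$. For odd $\ell$ this makes $u_1$ parallel to $u_\ell$, contradicting $y_{1\ell}=0$. For even $\ell$ it makes them orthogonal, contradicting $y_{1\ell}=1$.
\end{proof}

For the converse, say that two vertices of a forest are \emph{aligned} if they lie in the same tree at even distance.

\begin{lemma}\label{lem:forest}
Suppose $H$ has no obstruction. Then there is an independent set $Z$ of light vertices such that $H-Z$ is a forest and no vertex of $Z$ has two neighbors that are aligned in $H-Z$.
\end{lemma}
\begin{proof}
Any cycle of heavy vertices is an obstruction, so the heavy vertices induce a forest $F$. Each component induced by the light vertices is a cycle or a path. Write it as $z_1,\dots,z_k$ in order. A cycle is a whole component of $H$, and a path can meet $F$ only at its ends. From each component we put the following vertices in $Z$:
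\[
\begin{array}{l|l}
\text{component}&\text{vertices in } Z\\\hline
\text{odd cycle}&z_1\\
\text{even cycle}&z_1,z_3,\dots,z_{k-1}\\
\text{path with $k$ odd}&z_1,z_3,\dots,z_k\\
\text{path with $k\ge4$ even}&z_1,z_3,\dots,z_{k-3},\text{ and }z_k\\
\text{path with $k=2$}&z_1
\end{array}
\]
The set $Z$ is independent. The only remaining light vertices that can be adjacent to $F$ are the vertices $z_2$ from the last row, and they are attached as leaves. All other remaining light vertices lie in separate paths. So $H-Z$ is a forest, and alignment of heavy vertices is the same as in $F$.

Let $z\in Z$ have two neighbors. On an odd cycle, they are the ends of a path with an odd number of edges, so they are not aligned. On an even cycle, or on a path with $k\ge3$, they lie in different trees.

Consider a path with $k=1$. Both neighbors of $z$ are heavy. If they were aligned, the path between them in $F$ would form an even cycle with $z$. Its only light vertex would be $z$, so it would be an obstruction.

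Finally, let $k=2$. The neighbors of $z_1$ are $z_2$ and a heavy vertex $a$. If they were aligned, then $z_2$ would have a heavy neighbor at odd distance from $a$ in $F$. This gives an even cycle whose only light vertices are the consecutive vertices $z_1$ and $z_2$, again an obstruction.
\end{proof}

\begin{lemma}\label{lem:plane}
If $H$ has no obstruction, then $q_2$ has a regular zero.
\end{lemma}
\begin{proof}
Take $Z$ from Lemma \ref{lem:forest} and put $u_z=0$ for $z\in Z$. Give the trees of $H-Z$ distinct angles $\theta\in(0,\pi/2)$. In the tree with angle $\theta$, assign $(\cos\theta,\sin\theta)$ to one color class and $(-\sin\theta,\cos\theta)$ to the other. Then $q_2(u)=0$, and two vertices outside $Z$ have parallel vectors only if they are aligned.

Let $X$ be a stress. The neighbors of any $z\in Z$ carry linearly independent vectors, so $X$ vanishes on all edges at $z$. Hence $X$ is supported on the forest $H-Z$. If $X\ne0$, some vertex $i$ meets exactly one edge $ij$ with $X_{ij}\ne0$. The equation at $i$ then reads $X_{ij}u_j=0$, although $u_j\neq0$. So $X=0$.
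\end{proof}

\subsection{Equality of the Parameters}
\begin{theorem}\label{thm:exact}
We have $\gd(G)\ge n-2$ if and only if $H$ has no obstruction. In that case $\gd(G)=\nu^=(G)=\ed(G)+1$.
\end{theorem}
\begin{proof}
Let $c=n-\gd(G)$. If $c\le2$, then $q_c$ is onto by Lemma \ref{lem:onto}, and hence so is $q_2$. By Lemma \ref{lem:obs}, $H$ has no obstruction. Conversely, if $H$ has no obstruction, then Lemmas \ref{lem:plane} and \ref{lem:zero} give $\gd(G)\ge\nu^=(G)\ge n-2$.

Now let $c\le2$. We claim that $q_c$ has a regular zero. For $c=0$, surjectivity forces $H$ to have no edges, and the claim is trivial. For $c=1$ it is Lemma \ref{lem:line}, and for $c=2$ it is Lemma \ref{lem:plane}. Therefore
\[
\gd(G)=n-c\le\nu^=(G)\le\ed(G)+1\le\gd(G),
\]
by Lemma \ref{lem:zero}, Lemma \ref{lem:chain} and Theorem \ref{thm:LV}.
\end{proof}

\begin{example}
Take any graph and replace each edge by a path with at least three interior vertices. The resulting graph $H$ has no obstruction, so its complement satisfies \eqref{q1} and \eqref{q2}. The same holds for the complement of any forest.
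\end{example}

\begin{corollary}\label{cor:eight}
If $G$ violates \eqref{q1} or \eqref{q2}, then $6\le\gd(G)\le n-3$. In particular, both equalities hold for all graphs on at most eight vertices.
\end{corollary}
\begin{proof}
Suppose $\gd(G)\le5$ and $\nu^=(G)<\gd(G)$. Then $k=\nu^=(G)$ is at most $4$, which contradicts Theorem \ref{thm:LV}. So \eqref{q1} holds when $\gd(G)\le5$, and \eqref{q2} follows from Lemma \ref{lem:chain}. Theorem \ref{thm:exact} covers $\gd(G)\ge n-2$.
\end{proof}

\section{A Sharp Bound in Terms of the Edges}
We subtract a single rank one matrix from a partial matrix so as to reach the boundary of $\Sigma$. For a suitable choice, all diagonal constraints become redundant at once.

\begin{lemma}\label{lem:support}
Let $a$ lie in the interior of $\Sigma$. There are a vector $w\in\R^n$ and a PSD matrix $\Omega$ supported on $G$ such that $b=a-\pi(ww^\intercal)$ lies in $\Sigma$, $\langle\Omega,b\rangle=0$, and $\Omega_{ii}>0$ for all $i$.
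\end{lemma}
\begin{proof}
The set $K=\{w:a-\pi(ww^\intercal)\in\Sigma\}$ is closed and contains a neighborhood of $0$. It is bounded because $w_i^2\le a_{ii}$. Choose $w\in K$ maximizing $\prod_iw_i^2$. No coordinate of $w$ is zero. Let $g=(1/w_1,\dots,1/w_n)$.

Let $C$ be the closed tangent cone of $\Sigma$ at $b=a-\pi(ww^\intercal)$. It contains $\Sigma$ and $-b$, and its interior contains $a-b=\pi(ww^\intercal)$. Consider the convex set
\[
D=\{-\pi(w\delta^\intercal+\delta w^\intercal):\langle g,\delta\rangle>0\},
\]
which is closed under positive scaling. Suppose the element of $D$ given by some $\delta$ lay in the interior of $C$. Then $w+t\delta\in K$ for small $t>0$, and the product would increase because $\langle g,\delta\rangle>0$. So $D$ misses the interior of $C$.

Hence there is a nonzero matrix $\Omega$ supported on $G$ that is nonnegative on $C$ and nonpositive on $D$. The first condition gives $\Omega\succeq0$ and $\langle\Omega,b\rangle=0$. The second says that $\delta^\intercal\Omega w\ge0$ whenever $\langle g,\delta\rangle>0$. So $\Omega w=\lambda g$ for some $\lambda\ge0$.

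Since $\pi(ww^\intercal)$ is interior to $C$, we have $w^\intercal\Omega w>0$, and thus $\lambda>0$. It follows that no row of $\Omega$ is zero. As $\Omega$ is PSD, its diagonal is positive.
\end{proof}

\begin{theorem}\label{thm:edges}
If $G$ has $m$ edges, then $\binom{\gd(G)}{2}\le m$.
\end{theorem}
\begin{proof}
Take $A$ from Lemma \ref{lem:hard}. The point $a=\pi(A)$ is interior to $\Sigma$, so Lemma \ref{lem:support} provides $w$, $b$ and $\Omega$.

Let $Y$ be a PSD completion of $b$ of least rank $k$. Write $Y=PP^\intercal$, where the rows $p_i$ of $P$ span $\R^k$. Since $\langle\Omega,Y\rangle=0$ and both matrices are PSD,
\[
\sum_j\Omega_{ij}p_j=0\qquad\text{for all } i .
\]

Suppose $\binom{k+1}{2}>m$. Then there is a nonzero symmetric $k\times k$ matrix $Q$ with $p_i^\intercal Qp_j=0$ for all $ij\in E(G)$. Multiplying the equation at $i$ by $p_i^\intercal Q$ gives $\Omega_{ii}\,p_i^\intercal Qp_i=0$. Since $\Omega_{ii}>0$, the diagonal of $PQP^\intercal$ vanishes as well.

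Thus $P(I+tQ)P^\intercal$ completes $b$ for every $t$. For some $t$ the matrix $I+tQ$ is PSD and singular, which contradicts the minimality of $k$. So $\binom{k+1}{2}\le m$. Finally, $Y+ww^\intercal$ is a PSD completion of $a$, so $\gd(G)\le k+1$.
\end{proof}

\begin{remark}
The bound is sharp for every $m$. Let $r$ be the largest integer with $\binom r2\le m$. The graph $K_r$ together with $m-\binom r2$ disjoint edges has Gram dimension at least $r$. For cubic graphs, the theorem improves the Barvinok--Pataki estimate from $\sqrt{5n}+O(1)$ to $\sqrt{3n}+O(1)$.
\end{remark}

\section{Applications to Semidefinite Programming}
Consider a program
\begin{equation*}
\begin{aligned}
\text{minimize}\quad&\langle C_0,Y\rangle\\
\text{such that}\quad&\langle C_\ell,Y\rangle=\beta_\ell\quad\text{for }\ell=1,\dots,k,\\
&Y\succeq0,
\end{aligned}
\end{equation*}
in which all of $C_0,\dots,C_k$ are supported on a graph $G$ with $n$ vertices and $m$ edges.

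\begin{corollary}
If the optimum is attained, then it is attained by a matrix of rank at most
\[
\min\left\{\frac{1+\sqrt{8m+1}}{2},\ \frac{n+\nu^=(G)}{2}\right\}.
\]
If the complement of $G$ contains an obstruction, then there is also an optimal solution of rank at most $n-3$.
\end{corollary}
\begin{proof}
The objective and the constraints depend only on $\pi(Y)$. So an optimal $Y$ can be replaced by a PSD completion of $\pi(Y)$ of rank at most $\gd(G)$. Apply Theorems \ref{thm:edges}, \ref{thm:two} and \ref{thm:exact}.
\end{proof}

\end{document}
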